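\documentclass{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz,xspace}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\textsf{NP}\xspace}
\newcommand{\col}[1]{\mbox{#1-\textsc{Coloring}}\xspace}
\newcommand{\lcol}[1]{\textsc{List} \mbox{#1-\textsc{Coloring}}\xspace}
\newcommand{\Col}{\textsc{Coloring}\xspace}
\newcommand{\sat}{\mbox{3-\textsc{Sat}}\xspace}

\DeclareRobustCommand{\og}[2]{\mbox{\tikz[scale=0.22,baseline=-0.3ex]{%
\foreach \x in {1,...,#1}{\fill (\x,0) circle (5pt);}%
\foreach \x/\y in {#2}{\draw (\x,0) to[bend left=65] (\y,0);}}}}
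\newcommand{\mpath}{\og{3}{1/2,2/3}\xspace}
\newcommand{\fork}{\og{3}{1/2,1/3}\xspace}
\newcommand{\crossed}{\og{4}{1/3,2/4}\xspace}
\newcommand{\nested}{\og{4}{1/4,2/3}\xspace}
\newcommand{\alig}{\og{4}{1/2,3/4}\xspace}
\newcommand{\twist}{\og{6}{1/4,2/5,3/6}\xspace}
\newcommand{\pathA}{\og{4}{2/3,3/4}\xspace}
\newcommand{\pathB}{\og{4}{1/3,3/4}\xspace}
\newcommand{\forkA}{\og{4}{2/3,2/4}\xspace}
\newcommand{\forkB}{\og{4}{1/3,1/4}\xspace}
\newcommand{\forkC}{\og{4}{1/2,1/4}\xspace}
\newcommand{\forkD}{\og{4}{1/2,1/3}\xspace}

\title{Coloring in hereditary classes of ordered graphs:\\ the dichotomy without lists, and the exponent for nested edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ordered graph is a graph with a linear order on its vertices.
Bieliński, Dębski, Piecyk, Rzążewski, and Żuchowski recently finished the classification of \lcol{$q$} in ordered graphs that exclude one induced ordered subgraph $H$.
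We give the classification for the basic problem, \col{$q$} without lists, for all $q\geq 3$ and all $H$.
For $q\geq 4$ every case is polynomial-time solvable or \NP-complete, and for $q=3$ every case is quasipolynomial-time solvable or \NP-complete.
Lists turn out to matter for exactly one graph $H$, the monotone path on three vertices.
We also classify the problem of computing the chromatic number.

We then consider the case when $H$ consists of two nested edges and any number of isolated vertices.
We solve \lcol{$3$} in time $2^{\Oh(\sqrt n\log^{3/2}n)}$.
The previous algorithm had $n^{2/3}$ in the exponent and restricted the positions of the isolated vertices.
A quadratic reduction from \sat shows that the square root cannot be replaced by a smaller power of $n$, even without lists, unless \sat with $m$ clauses can be solved in time $2^{m^{1-\Omega(1)}}$.
\end{abstract}

\tableofcontents

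\section{Introduction}

The \col{$q$} problem asks whether a given graph has a proper coloring with $q$ colors.
In \lcol{$q$} each vertex must moreover take its color from its own list, which is a subset of $\{1,\ldots,q\}$.
In \Col there are no lists and $q$ is part of the input.

These problems have been studied extensively in $H$-free graphs, that is, graphs with no induced copy of a fixed graph $H$; see the survey~\cite{GJPS}.
For every $q\geq3$, \col{$q$} is \NP-complete if $H$ contains a cycle~\cite{EHK} or an induced claw~\cite{Holyer,LG}, so the interesting graphs $H$ are the disjoint unions of paths.
For \Col the classification is due to Král', Kratochvíl, Tuza, and Woeginger~\cite{KKTW}.

Hajebi, Li, and Spirkl~\cite{HLS} proposed a finer version of this question.
The input graph and $H$ both carry a linear order of the vertices, and only the copies of $H$ that respect the order are forbidden.
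Their work on \lcol{$3$} was extended to more colors by Piecyk and Rzążewski~\cite{PR}.
Bieliński, Dębski, Piecyk, Rzążewski, and Żuchowski~\cite{BDPRZ} settled the last cases, so \lcol{$q$} is now known to be quasipolynomial-time solvable or \NP-complete for each pair $(q,H)$.

This does not classify \col{$q$}.
The usual way of removing lists is to attach a clique with one vertex for each color, and this clique can create copies of $H$.
In~\cite{BDPRZ}, hardness without lists is proved for two graphs: two aligned edges when $q=3$, and two crossing edges when $q\geq4$.
In this paper we decide all the remaining cases.

As in~\cite{BDPRZ,PR}, we draw small ordered graphs with the vertices from left to right.
On vertices $1<2<3$, the \emph{monotone path} \mpath has edges $12,23$, and the \emph{fork} \fork has edges $12,13$.
Two disjoint edges are \emph{aligned} \alig, \emph{crossing} \crossed, or \emph{nested} \nested.
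The \emph{mirror image} of an ordered graph is obtained by reversing its order.

\subparagraph{Removing the lists.}
Our first result is the following dichotomy; see also Figure~\ref{fig:summary}.

\begin{restatable}{theorem}{thmdichotomy}\label{thm:dichotomy}
Let $q\geq3$ and let $H$ be an ordered graph.
Then \col{$q$} in $H$-free ordered graphs is \NP-complete, unless $H$ or its mirror image satisfies one of the following:
\begin{enumerate}[(a),nosep]
\item $H$ is the monotone path \mpath;
\item $H$ has at most one edge;
\item $H$ consists of a fork and isolated vertices that all precede the fork;
\item $q=3$, and $H$ consists of a fork and isolated vertices, none of them between two vertices of the fork;
\item $q=3$, and $H$ consists of two crossing edges and isolated vertices.
\end{enumerate}
The problem is solvable in polynomial time in cases (a)--(d), and in time $n^{\Oh(\log^4n)}$ in case (e).
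\end{restatable}

The number of isolated vertices in (c)--(e) may be zero.
The algorithms for (b)--(e) are those of~\cite{HLS,PR,BDPRZ} and work with lists, while (a) is the classical case of comparability graphs.
Our contribution is that nothing else is tractable.
In case (a) the list version is \NP-complete, because every bipartite graph has a \mpath-free ordering.
Hence the monotone path is the only $H$ for which lists change the classification, and Theorem~\ref{thm:dichotomy} strengthens the hardness side of the list dichotomy for every other $H$.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
$H$, up to mirror image & $q=3$ & $q\geq4$\\ \hline
at most one edge & polynomial~\cite{HLS} & polynomial~\cite{PR}\\
\mpath & polynomial & polynomial\\
\fork, isolated vertices only before it & polynomial~\cite{HLS} & polynomial~\cite{PR,BDPRZ}\\
\forkD, more isolated vertices at the two ends & polynomial~\cite{HLS} & \textbf{NP-complete}\\
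\crossed, isolated vertices anywhere & quasipolynomial~\cite{BDPRZ} & NP-complete~\cite{BDPRZ}\\
\nested, isolated vertices anywhere & \textbf{NP-complete, subexponential} & \textbf{NP-complete}\\
contains a cycle, a claw, or \alig & NP-complete & NP-complete\\
every other graph & \textbf{NP-complete} & \textbf{NP-complete}
\end{tabular}
\caption{The complexity of \col{$q$} in $H$-free ordered graphs. The bold entries are proved here.}
\label{fig:summary}
\end{figure}

One more reduction gives the ordered counterpart of the theorem of Král' et al.

\begin{restatable}{theorem}{thmchromatic}\label{thm:chromatic}
\Col in $H$-free ordered graphs is solvable in polynomial time if $H$ has at most three vertices and is not a triangle. For every other ordered graph $H$ it is \NP-complete.
\end{restatable}

\subparagraph{The exponent for nested edges.}
Let $N_k$ be obtained from \nested by inserting $k$ isolated vertices at each of the five possible places.
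It is shown in~\cite{BDPRZ} that \lcol{$3$} is \NP-complete in \nested-free graphs.
The same paper gives an algorithm with running time $n^{\Oh(n^{2/3}\log n)}$, which also works when isolated vertices are added to \nested anywhere except under the inner edge.
We remove this exception and improve the exponent.

\begin{restatable}{theorem}{thmnestedalg}\label{thm:nested-alg}
For every fixed $k$, \lcol{$3$} in $n$-vertex $N_k$-free ordered graphs can be solved in time $2^{\Oh(\sqrt n\log^{3/2}n)}$.
\end{restatable}

The algorithm of~\cite{BDPRZ} first reduces the maximum degree, and then tries all colorings of a separator that has a small dominating set.
We keep its picture of a graph arranged in layers, which goes back to~\cite{BPR}, but we never enumerate the colorings of a neighborhood.
Instead we destroy the edges of a cut by branching, at a polylogarithmic cost in the exponent per layer.

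The next theorem is the hardest case of Theorem~\ref{thm:dichotomy}, and it also gives a matching lower bound.

\begin{restatable}{theorem}{thmnestedhard}\label{thm:nested-hard}
Given a 3-CNF formula with $m$ clauses, one can construct in polynomial time a \nested-free ordered graph with $\Oh(m^2)$ vertices that is $3$-colorable if and only if the formula is satisfiable.
\end{restatable}

Thus an algorithm with running time $2^{\Oh(n^{1/2-\eps})}$ would solve \sat in time $2^{\Oh(m^{1-2\eps})}$.
For the other hard graphs with two edges our reductions are linear, so these graphs fall into three regimes.

\begin{restatable}{corollary}{cortwo}\label{cor:two}
Let $H$ be an ordered graph with exactly two edges. One of the following holds for \col{$3$} in $H$-free ordered graphs:
\begin{enumerate}[(i),nosep]
\item it is solvable in quasipolynomial time;
\item it is solvable in time $2^{\Oh(\sqrt n\log^{3/2}n)}$, and \sat with $m$ clauses reduces to it with $n=\Oh(m^2)$;
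\item \sat with $m$ clauses reduces to it with $n=\Oh(m)$.
\end{enumerate}
\end{restatable}

\subparagraph{What is not settled here.}
The main question left by~\cite{BDPRZ} is whether case (e) is polynomial.
We did not resolve it, and this is why the dichotomy for $q=3$ separates quasipolynomial from \NP-complete cases.
We also do not determine which graphs $H$ with three or more edges admit subexponential algorithms.

\section{Preliminaries}

\paragraph{Graph theory.}
The order of an ordered graph is denoted by $\prec$, and $A\prec B$ means that every vertex of $A$ precedes every vertex of $B$.
A neighbor $u$ of $v$ is a \emph{forward neighbor} if $v\prec u$.
Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them.
An \emph{induced matching} is a set of pairwise anticomplete edges.
We write $[n]=\{1,\ldots,n\}$.

Hardness for $H$-free graphs passes to the mirror image of $H$, and to every ordered graph that contains an induced copy of $H$.
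It often passes to more colors as well.

\begin{lemma}\label{lem:lift}
Suppose that no vertex of $H$ is adjacent to all the others.
If \col{$q$} is \NP-hard in $H$-free ordered graphs, then so is \col{$(q+1)$}.
\end{lemma}
\begin{proof}
Append a vertex adjacent to all other vertices of the input graph.
This raises the chromatic number by one, and the new vertex lies in no induced copy of $H$.
\end{proof}

\paragraph{List coloring.}
Let $(G,L)$ be an instance of \lcol{$q$}.
\emph{Adding a palette} means adding a clique $Q=\{p_1,\ldots,p_q\}$ and joining each vertex $v$ of $G$ to all $p_i$ with $i\notin L(v)$.
The resulting graph is $q$-colorable if and only if $(G,L)$ is a yes-instance.

A \emph{subinstance} of $(G,L)$ is obtained by deleting vertices and shrinking lists.
We say that $(G,L)$ \emph{branches into} a family of subinstances if $(G,L)$ is a yes-instance exactly when some member of the family is.

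\paragraph{Reduction rules and branching.}
From now on in this section $q=3$.
To \emph{fix} a vertex $v$ to a color $c\in L(v)$ is to delete $v$ and remove $c$ from the lists of its neighbors.
We always fix vertices whose list has one element, and we discard instances with an empty list.
So every list has at least two colors, and any two lists intersect.
To \emph{guess} a set $S$ of vertices is to branch into at most $3^{|S|}$ subinstances in which all of $S$ has been fixed.

Let $X$ be a nonempty set of edges.
A vertex $v$ is \emph{$\eps$-heavy} for $X$ if at least $\eps|X|$ edges of $X$ have an end in $N[v]$.
Branching on heavy vertices is a known technique~\cite{BR,GL,PPR}, and it is also the main tool in~\cite{BDPRZ}.
We need a version in which the target set may change during the branching.

\begin{lemma}\label{lem:branch}
Fix $\eps>0$ and let $(G,L)$ be an instance of \lcol{$3$} with at most $n$ vertices.
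Suppose that every induced subgraph $G'$ of $G$ is assigned a set $X(G')\subseteq E(G')$, computable in polynomial time, such that:
\begin{itemize}[nosep]
\item $X(G'')\subseteq X(G')$ whenever $G''$ is an induced subgraph of $G'$;
\item if $X(G')\neq\emptyset$, then some vertex of $G'$ is $\eps$-heavy for $X(G')$.
\end{itemize}
Then in time $n^{\Oh(\log n)}$ we can branch into subinstances $(G',L')$ that all satisfy $X(G')=\emptyset$.
\end{lemma}
\begin{proof}
For the current instance $(G',L')$ put $X=X(G')$ and $\mu=\sum_{uw\in X}(|L'(u)|+|L'(w)|)$.
Then $\mu\leq 6|X|$, and $\mu$ never increases when we pass to a subinstance.
Suppose that $X\neq\emptyset$ and let $v$ be $\eps$-heavy.
Since $L'(v)$ meets every list, there is a color $c\in L'(v)$ such that at least $\eps|X|/3$ edges of $X$ have an end in $N[v]$ whose list contains $c$.
In one branch we fix $v$ to $c$, and in the other we remove $c$ from $L'(v)$.

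In the first branch each of these edges leaves $X$ or has an end that loses a color, so $\mu$ drops by at least $\eps\mu/18$.
Thus a path in the recursion tree uses the first branch $\Oh(\log n)$ times.
It has length at most $3n$, as every step shortens a list or deletes a vertex.
So the tree has $n^{\Oh(\log n)}$ nodes.
\end{proof}

\begin{lemma}\label{lem:heavy}
Let $X$ be a nonempty set of edges of a graph, let $S$ be a set of vertices, let $t\geq1$, and put $\eps=1/(2t+|S|)$.
Then some vertex is $\eps$-heavy for $X$, or $X$ contains an induced matching of $t$ edges that is anticomplete to $S$.
\end{lemma}
\begin{proof}
Suppose that no vertex is $\eps$-heavy, and choose the edges one at a time.
The next edge has to avoid the closed neighborhoods of fewer than $2t+|S|$ vertices.
Each of them rules out fewer than $\eps|X|$ edges, so a choice always remains.
\end{proof}

\section{Excluding short paths or their extensions}\label{sec:paths}

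Besides the orderings of the four-vertex path, this section concerns the monotone path and the fork with one isolated vertex added.
Up to mirror image there are six such graphs.
On the vertices $1<2<3<4$ they have the following edges:
\[
\begin{array}{lll}
\pathA:\ 23,34, \qquad& \forkA:\ 23,24, \qquad& \forkC:\ 12,14,\\[2pt]
\pathB:\ 13,34, & \forkB:\ 13,14, & \forkD:\ 12,13.
\end{array}
\]

\subsection{Three colors}

\begin{proposition}\label{prop:three}
Let $H$ be an ordering of the four-vertex path, or one of \pathA, \pathB, \forkB, \forkC, \alig.
Given a graph $G$, one can construct in polynomial time an $H$-free ordered graph with $\Oh(|V(G)|+|E(G)|)$ vertices that is $3$-colorable if and only if $G$ is.
\end{proposition}

The case of \alig is from~\cite{BDPRZ}; we include it to record the size of the reduction.
Two constructions are enough, each with several orderings.

The first one uses the familiar diamond gadget.
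Define $D(G)$ as follows.
Start with the vertex set $V=V(G)$ and no edges.
For each \emph{incidence} $(v,e)$, where $v$ is an end of the edge $e$ of $G$, add a triangle $a_{v,e}b_{v,e}c_{v,e}$ and join $v$ to $a_{v,e}$ and $b_{v,e}$.
For each edge $e=vw$ of $G$, add the edge $c_{v,e}c_{w,e}$.
In a $3$-coloring, $c_{v,e}$ has the color of $v$.
It follows that $D(G)$ is $3$-colorable if and only if $G$ is.
Let $M$ be the set of all vertices $a_{v,e},b_{v,e}$, and let $C$ be the set of all vertices $c_{v,e}$.
In each ordering below, $b_{v,e}$ comes immediately after $a_{v,e}$.

\begin{lemma}\label{lem:P4}
For every ordering $H$ of the four-vertex path, $D(G)$ has an $H$-free ordering.
\end{lemma}
\begin{proof}
The vertices $a_{v,e}$ and $b_{v,e}$ have the same closed neighborhood, so an induced four-vertex path contains at most one of them.
Hence, up to reversal, its vertices come from the sets $V,M,C$ according to one of three schemes:
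\[
(V,M,C,C),\qquad (M,C,C,M),\qquad (M,V,M,C).
\]
In the second scheme the first two vertices belong to one incidence and the last two to another.

We encode an ordered path by listing the ranks of its vertices along the path, starting from the end of smaller rank.
Order $M$ by some order of the incidences, and consider three orderings of $D(G)$.
The table lists all codes that each scheme can produce.
\[
\begin{array}{l|c|c|c}
 & (V,M,C,C) & (M,C,C,M) & (M,V,M,C)\\ \hline
V\prec M\prec C,\ C\text{ ordered like }M & 1234,\ 1243 & 1342 & 2134,\ 3124\\
V\prec M\prec C,\ C\text{ ordered opposite to }M & 1234,\ 1243 & 1432 & 2134,\ 3124\\
M\prec C\prec V & 3214,\ 2314 & 1342,\ 1432 & 1423,\ 2413
\end{array}
\]
No code appears in all three rows, so one of the three orderings avoids $H$.
\end{proof}

\begin{lemma}\label{lem:gaps}
The graph $D(G)$ has an ordering that is both \forkB-free and \forkC-free. It also has an ordering that is \pathB-free.
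\end{lemma}
\begin{proof}
For the first ordering, list the vertices of $V$, each followed immediately by its neighbors, and put $C$ at the end.
The forward neighbors of $a_{v,e}$ are the two adjacent vertices $b_{v,e}$ and $c_{v,e}$.
Each vertex $b_{v,e}$ or $c_{v,e}$ has at most one forward neighbor.
So the first vertex of an induced fork is some $v\in V$.
Every vertex between $v$ and the last vertex of the fork is adjacent to $v$, which excludes both graphs.

For the second ordering, list the triples $a_{v,e},b_{v,e},c_{v,e}$ one after another, and put $V$ at the end.
Let $x\prec y\prec z$ induce a monotone path.
The vertices of $V$ have no forward neighbors, and $a_{v,e}$ has no earlier neighbor.
The only earlier neighbor of $b_{v,e}$ is $a_{v,e}$, which is adjacent to all its other neighbors.
Hence $y=c_{v,e}$ for some incidence $(v,e)$.
Then $z$ is the neighbor of $y$ in $C$, and $x\in\{a_{v,e},b_{v,e}\}$.
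The only vertex that can lie between $x$ and $y$ is $b_{v,e}$, and it is adjacent to $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
By Lemmas~\ref{lem:P4} and~\ref{lem:gaps}, only \pathA and \alig remain.
Give the list $[3]$ to every vertex of $G$ and read colors modulo $3$.
Replace each edge $xy$ by three paths $x,s_1,s_2,s_3,y$, one for each color $i$, where $s_1,s_2,s_3$ have the lists $\{i,i+1\}$, $\{i+1,i+2\}$, $\{i+2,i\}$.
If $x$ and $y$ both have color $i$, then this path cannot be colored.
If $x$ does not have color $i$, we color $s_1,s_2$ with $i,i+1$ and give $s_3$ a color different from that of $y$.
If $y$ does not have color $i$, we color $s_3,s_2$ with $i,i+2$ and give $s_1$ a color different from that of $x$.
We thus get an equivalent list instance on a bipartite graph with sides $X$ and $Y$.
Add a palette $Q$.

With the ordering $Q\prec X\prec Y$, every monotone path starts in $Q$.
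All earlier vertices are in $Q$ too, so they are adjacent to its first vertex. Hence the graph is \pathA-free.

With the ordering $X\prec Q\prec Y$, let $ab$ and $cd$ be edges with $a\prec b\prec c\prec d$.
Then $b\notin X$ and $c\notin Y$, so $b,c\in Q$ and they are adjacent. Hence the graph is \alig-free.
\end{proof}

\subsection{More colors}

The list version of the next statement is due to Piecyk and Rzążewski~\cite{PR}.
Our construction joins two sets of vertices with disjoint lists completely, as in reductions for unordered graphs without long induced paths~\cite{GPS}.

\begin{proposition}\label{prop:four}
\col{$4$} is \NP-hard in \forkD-free ordered graphs.
\end{proposition}
\begin{proof}
Take a CNF formula with three literals in each clause. We create five sets of vertices.
\begin{itemize}[nosep]
\item For each variable, $Y$ has a vertex with list $\{3,4\}$. Color $3$ stands for true and color $4$ for false.
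\item For each clause $j$, the set $C$ has a vertex $c_j$ with list $\{2,3,4\}$.
\item For the $r$-th literal of clause $j$, the sets $K,X,A$ have vertices $k_{j,r},x_{j,r},a_{j,r}$ with lists $\{2,f\}$, $\{1,2\}$, $\{1,r+1\}$, respectively. Here $f\in\{3,4\}$ is the color of the variable that makes the literal false.
\end{itemize}
For each such literal we add the path $y,k_{j,r},x_{j,r},a_{j,r},c_j$, where $y\in Y$ is its variable.
We also add all edges between $X$ and $Y$; they impose no constraint, as the lists are disjoint.

A false literal forces the colors $2,1,r+1$ on $k_{j,r},x_{j,r},a_{j,r}$.
For a true literal we may use the colors $f,2,1$.
So the coloring extends to $c_j$ if and only if clause $j$ has a true literal.

Add a palette $Q$ and order the graph so that $K\prec X\prec A\prec C\prec Y\prec Q$.
Let $u\prec v\prec w$ induce a fork and let $w\prec z$. We show that $z$ has a neighbor in the fork.
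If $w\in Q$, then $z\in Q$ is adjacent to $w$.
Otherwise $u$ has two nonadjacent forward neighbors outside $Q$.
The two such neighbors of a vertex of $K$ are adjacent, and vertices of $A\cup C\cup Y$ have at most one.
Hence $u\in X$, and since $u$ has just one neighbor in $A$, we have $w\in Y$.
Now $z\in Y\cup Q$.
The vertices of $Y\cup\{p_3,p_4\}$ are adjacent to $u$, and $p_1,p_2$ are adjacent to $w$.
\end{proof}

For \forkA and any fixed number of colors the problem is polynomial~\cite{BDPRZ}.
This changes when the number of colors is part of the input.

\begin{proposition}\label{prop:many}
\Col is \NP-hard in \forkA-free ordered graphs.
\end{proposition}
\begin{proof}
Given a CNF formula, use its literals as colors.
Let $Y$ be a clique with one vertex for each variable $x$, with list $\{x,\neg x\}$.
Let $C$ be an independent set with one vertex for each clause, whose list is the set of literals of that clause.
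Add all edges between $C$ and $Y$.
If we read the colors used on $Y$ as the false literals, then the coloring extends to $C$ exactly when every clause is satisfied.

Add a palette $Q$ and use the ordering $Q\prec C\prec Y$.
The forward neighbors of a vertex of $C\cup Y$ form a clique.
So every induced fork starts in $Q$, and all earlier vertices are adjacent to its first vertex.
\end{proof}

\section{Excluding nested edges or their extensions}\label{sec:nested}

\subsection{Algorithm}

In this subsection we prove Theorem~\ref{thm:nested-alg}.
Let $(G,L)$ be an instance with $G$ being $N_k$-free, where we may assume $k\geq1$.
Number the vertices $1,\ldots,n$ in order, and keep these numbers in all subinstances.
A \emph{gap} is one of the numbers $\frac12,\frac32,\ldots,n+\frac12$.
For gaps $p\leq p'$, the \emph{interval} $[p,p']$ consists of the vertices of the current subinstance that lie between $p$ and $p'$.
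An edge \emph{spans} this interval if one of its ends is smaller than $p$ and the other is larger than $p'$.
It \emph{crosses} $p$ if it spans $[p,p]$.

Let $W_k$ be the ordered graph that consists of one edge and $k$ isolated vertices between its ends.
An interval is \emph{simple} if it contains no induced copy of $W_k$.
It is \emph{clean} if it is simple and no edge spans it.
Both properties are kept when vertices are deleted.
Note also that an interval inside a simple one is simple, and that an interval around an unspanned one is unspanned.

\paragraph{Two branching operations.}
The first operation cuts a simple interval at any chosen gap.

\begin{lemma}\label{lem:cut}
Let $I$ be a simple interval and let $p$ be a gap.
In time $n^{\Oh(\log n)}$ we can branch into subinstances in which no edge with both ends in $I$ crosses $p$.
\end{lemma}
\begin{proof}
Let $X(G')$ be the set of such edges in an induced subgraph $G'$.
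Suppose that it contains an induced matching of $k+1$ edges, and take the edge of this matching with the smallest left end.
The other $k$ left ends lie between its ends, so we get a copy of $W_k$ in $I$, which is impossible.
By Lemma~\ref{lem:heavy} with $S=\emptyset$ and $t=k+1$, the assumptions of Lemma~\ref{lem:branch} hold.
\end{proof}

The second operation produces a clean interval that starts at any chosen gap.

\begin{lemma}\label{lem:step}
Let $p$ be a gap.
In time $n^{\Oh(\log n)}$ we can branch into subinstances, each given with a gap $p'\geq p$ such that $[p,p']$ is clean in it.
\end{lemma}
\begin{proof}
For an induced subgraph $G'$, consider the copies of $W_k$ in $G'$ that lie entirely to the right of $p$.
If there is none, put $X(G')=\emptyset$.
Otherwise choose a copy $S$ whose last vertex is as small as possible, and call that vertex $v(G')$.
Let $X(G')$ consist of the edges of $G'$ with one end smaller than $p$ and the other larger than $v(G')$.
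Deleting vertices cannot decrease $v(G')$, so $X$ is monotone as required by Lemma~\ref{lem:branch}.

Suppose that $X(G')$ contains an induced matching $M$ of $16k+1$ edges that is anticomplete to $S$.
Some edge $aa'\in M$, where $a\prec a'$, is such that $a$ is not among the first $4k$ or the last $4k$ left ends of $M$, and $a'$ is not among the first $4k$ or the last $4k$ right ends.
Consider the four ranges before $a$, between $a$ and $S$, between $S$ and $a'$, and after $a'$.
Each contains ends of at least $4k$ other edges of $M$.
So we can pick $k$ of these ends from each range, never taking two ends of the same edge.
Together with $a$, $a'$ and $S$, they induce $N_k$, a contradiction.
By Lemma~\ref{lem:heavy}, every nonempty $X(G')$ therefore has a heavy vertex, with $\eps$ depending only on $k$.

Apply Lemma~\ref{lem:branch}, and consider a resulting subinstance with graph $G'$.
If $G'$ has no copy of $W_k$ to the right of $p$, take $p'=n+\frac12$.
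Otherwise guess $v=v(G')$ and take $p'=v-\frac12$.
The interval $[p,p']$ is simple by the choice of $v$.
An edge spanning it would end at $v$, which has been deleted, or belong to $X(G')$, which is empty.
\end{proof}

Since $N_k$ and $W_k$ are their own mirror images, Lemma~\ref{lem:step} also works in the leftward direction.

\paragraph{Layers and threads.}
We combine the two operations to break the graph into components of at most half its size.

\begin{lemma}\label{lem:split}
For $n\geq2$, in time $2^{\Oh(\sqrt n\log^{3/2}n)}$ we can branch into subinstances in which every connected component has at most $\lceil n/2\rceil$ vertices.
\end{lemma}
\begin{proof}
We describe what happens along one branch.
Put $s=\sqrt n\log^{3/2}n$ and $p_0=\lfloor n/2\rfloor+\frac12$.

Starting from $p_0$, use Lemma~\ref{lem:step} repeatedly to get gaps $p_1,p_2,\ldots$ such that each $[p_i,p_{i+1}]$ is clean.
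Stop as soon as $p_{i+1}=n+\frac12$ or $p_{i+1}-p_i\leq s$.
In the second case guess all vertices of $[p_i,p_{i+1}]$.
Do the same to the left of $p_0$.
We obtain gaps $p_{-a}\leq\cdots\leq p_b$, where $a,b\geq1$ and $a+b\leq n/s+2$.
Call the clean intervals $Z_i=[p_i,p_{i+1}]$, for $-a\leq i<b$, \emph{layers}, and let $Z$ be their union.

No edge spans a layer.
Hence an edge inside $Z$ lies in one layer or joins two consecutive layers.
Each of the two outermost layers is empty or reaches the end of the order, so no edge leaves $Z$.

\begin{quote}
\textbf{Claim.} Let $q_0$ be a gap with $p_0\leq q_0\leq p_1$.
With $\Oh(a+b)$ applications of Lemmas~\ref{lem:cut} and~\ref{lem:step}, we can ensure that no component meets both $[p_0,q_0]$ and $[q_0,p_1]$.
\end{quote}

To prove the claim, we build a \emph{thread}: gaps $q_i$ for $-a\leq i<b$ such that $p_i\leq q_i\leq p_{i+1}$ and each $[q_i,q_{i+1}]$ is clean.
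Suppose that $q_i$ is known, where $0\leq i\leq b-2$.
Lemma~\ref{lem:step} gives a clean interval $[q_i,q']$.
There are three cases.
\begin{itemize}[nosep]
\item If $p_{i+1}\leq q'\leq p_{i+2}$, take $q_{i+1}=q'$.
\item If $q'<p_{i+1}$, take $q_{i+1}=p_{i+1}$. Then $[q_i,q_{i+1}]$ lies inside $Z_i$ and around $[q_i,q']$, so it is clean.
\item If $q'>p_{i+2}$, take $q_{i+1}=p_{i+2}$. Then $[q_i,q_{i+1}]$ lies inside $[q_i,q']$ and around $Z_{i+1}$, so it is clean.
\end{itemize}
The gaps with negative indices are found symmetrically.
Next, for each $i$, we use Lemma~\ref{lem:cut} to destroy the edges inside $Z_i$ that cross $q_i$, and the edges inside $[q_i,q_{i+1}]$ that cross $p_{i+1}$.

Put $D_i=[p_i,q_i]$ and $U_i=[q_i,p_{i+1}]$.
We have just destroyed all edges between $D_i$ and $U_i$, and all edges between $U_i$ and $D_{i+1}$.
An edge between $D_i$ and $U_{i+1}$ would span $[q_i,q_{i+1}]$.
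So $\bigcup_iD_i$ and $\bigcup_iU_i$ are anticomplete sets that partition $Z$, and no edge leaves $Z$.
This proves the claim.

Call a component \emph{large} if it has more than $\lceil n/2\rceil$ vertices.
There is at most one large component $K$.
It must meet $Z_0$, since otherwise it would lie entirely to the left of $p_0$ or entirely to the right of $p_1$.
If $|K\cap Z_0|=1$, we guess this vertex, and no large component remains.
Otherwise we apply the claim with a gap $q_0$ that divides $K\cap Z_0$ as evenly as possible.
A large component that remains is a subset of $K$ and has at most $\lceil|K\cap Z_0|/2\rceil$ vertices in $Z_0$.
Thus we finish after $\Oh(\log n)$ threads.

In total we guess at most $2s+1$ vertices directly, and we apply Lemmas~\ref{lem:cut} and~\ref{lem:step} $\Oh((n/s+2)\log n)$ times.
So the logarithm of the running time is
\[
\Oh\bigl(s+(n/s+2)\log^3n\bigr)=\Oh\bigl(\sqrt n\log^{3/2}n\bigr).\qedhere
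\]
\end{proof}

\thmnestedalg*
\begin{proof}
Instances with one vertex are trivial.
Otherwise we apply Lemma~\ref{lem:split} and solve the components of each subinstance recursively.
We accept if, for some subinstance, all components are accepted.
The running time satisfies $T(n)\leq2^{\Oh(\sqrt n\log^{3/2}n)}\cdot n\cdot T(\lceil n/2\rceil)$.
The exponents are dominated by a geometric series, which gives the stated bound.
\end{proof}

\subsection{Hardness}

Graphs drawn in layers, with noncrossing edges between consecutive layers, have no nested edges~\cite{HR}.
Such drawings are bipartite, so all the hardness has to come from lists, and a global palette would create nested edges.
We use one palette vertex for every second layer instead.
It is adjacent to that whole layer, and this keeps the new nested pairs from being induced.
The price is that only certain lists can be simulated, so we first adapt the source problem to them.

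\paragraph{Grid formulas.}
Let $\pi(i)\in\{0,1\}$ be the parity of $i$.
A \emph{grid formula} of side $N$ has a Boolean variable $z_{i,j}$ for each cell $(i,j)\in[N]^2$.
It is a set of constraints of the following four forms; we call $(i,j)$ the \emph{position} of the constraint.
\begin{enumerate}[(G1),nosep]
\item $z_{i,j}=z_{i,j+1}$;
\item $z_{i,j}=z_{i+1,j}$;
\item $z_{i,j}=\pi(i)$;
\item if $z_{i,j}\neq z_{i,j+1}$, then $z_{i+1,j}=\pi(i+1)$.
\end{enumerate}

A \emph{network} is a set of constraints on Boolean variables whose incidence graph is drawn without crossings in a disk, with some variables, the \emph{terminals}, on the boundary.
It \emph{expresses} the relation formed by the assignments of the terminals that extend to solutions.
We use Lichtenstein's crossover~\cite{Lichtenstein}.
This is a network of clauses with at most three literals each, with terminals $x,y,x',y'$ in this cyclic order, that expresses $x=x'\wedge y=y'$.

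\begin{lemma}\label{lem:grid}
Given a 3-CNF formula with $m$ clauses, one can construct in polynomial time an equisatisfiable grid formula of side $\Oh(m)$.
\end{lemma}
\begin{proof}
For $\beta\in\{0,1\}$, let $R_\beta(x,y,z)$ be the constraint ``if $x\neq y$, then $z=\beta$''.
Call a network \emph{basic} if it uses only $R_0$, $R_1$, and constraints that set a variable to a constant.
Below, each constant argument stands for a private variable set to that constant.

The constraints $R_1(x,1,\bar x)$ and $R_0(x,0,\bar x)$ together express $\bar x=\neg x$.
The constraints
\[
R_1(x,1,a),\qquad R_0(y,1,b),\qquad R_1(a,b,z),
\]
with private variables $a,b$, express $x\vee y\vee z$.
Indeed, $x=y=0$ forces $a=1$ and $b=0$, and hence $z=1$; in every other case we can choose $a=b$.
The first of these networks consists of two parallel connections between $x$ and $\bar x$, and the second is a tree.
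Shorter clauses can be padded with the constant $0$.
Substituting these networks for negations and clauses keeps a drawing planar, so there is also a basic crossover.

Every fixed basic network with at most four terminals can be realized by grid constraints in a sufficiently large square of cells.
The terminals can be put in the middle cells of prescribed sides, in the given cyclic order.
To see this, take a grid that is fine enough to follow the drawing.
Represent the variables by disjoint connected sets of cells, and tie the cells of each set together by (G1) and (G2).
Set a constant by (G3), in a cell whose first coordinate has the right parity.
Realize $R_\beta(x,y,z)$ by (G4) at a position $(i,j)$ with $\pi(i+1)=\beta$, leading the sets of $x,y,z$ to its three cells.
Since $R_\beta$ is symmetric in $x$ and $y$, both cyclic orders of the three sets can be accommodated.

Now lay out the formula on an $\Oh(m)\times\Oh(m)$ array of tiles.
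Each variable has a row, along which a wire carries its value.
Each occurrence of a literal has a column, and the columns of one clause are adjacent.
In this column a wire branches off from the row of its variable and runs down, passing the lower rows through crossovers.
It then goes through a negation if the literal is negative, and ends in the network of its clause.
Only finitely many kinds of tiles occur, so all of them can be realized in squares of a common even side.
We join the terminals of neighboring tiles by (G1) or (G2).
\end{proof}

\thmnestedhard*
\begin{proof}
By Lemma~\ref{lem:grid}, we may start from a grid formula of side $N=\Oh(m)$.
Colors are read modulo $3$.

\medskip\noindent\textit{A list instance.}
For $i\in[N]$, create a layer $U_i$ with vertices $u_{i,1}\prec\cdots\prec u_{i,N}$, each with list $\{i+1,i+2\}$.
Call $u_{i,j}$ \emph{high} if it has color $i+1$, and \emph{low} if it has color $i+2$.
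High stands for $z_{i,j}=\pi(i)$, and low stands for the other value.
Note that a low vertex of $U_{i+1}$ has color $i$.

Each constraint with position $(i,j)$ contributes one or two vertices to a layer $F_i$, as follows.
\[
\begin{array}{c|l|l|l}
 & \text{list} & \text{neighbors} & \text{the vertex cannot be colored exactly when}\\ \hline
\text{(G1)} & \{i+1,i+2\} & u_{i,j},\ u_{i,j+1} & \text{the neighbors have different colors}\\
\text{(G2)} & \{i+1,i+2\} & u_{i,j},\ u_{i+1,j} & \text{both neighbors are high}\\
 & \{i,i+2\} & u_{i,j},\ u_{i+1,j} & \text{both neighbors are low}\\
\text{(G3)} & \{i+2\} & u_{i,j} & \text{the neighbor is low}\\
\text{(G4)} & \{1,2,3\} & u_{i,j},\ u_{i,j+1},\ u_{i+1,j} & \text{the first two differ and the third is low}
\end{array}
\]
We call $j$ the \emph{index} of these vertices, and we order $F_i$ by index.
By the last column, the list instance is colorable if and only if the grid formula is satisfiable.
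Observe that every list in $F_i$ contains $i+2$.

\medskip\noindent\textit{Removing the lists.}
Add a path $p_1,\ldots,p_{N+1}$ of \emph{palette vertices}.
Join $p_i$ to all of $U_i$, and to those vertices of $F_{i-1}\cup F_i$ whose list omits $i$.
Then, for each $i\in[N-1]$:
\begin{itemize}[nosep]
\item append to $F_i$ a last vertex $f_i$, adjacent to $p_i$ and $p_{i+1}$;
\item append to $U_{i+1}$ a last vertex $w_{i+1}$, adjacent to $f_i$, $p_{i+1}$ and $p_{i+2}$.
\end{itemize}
We regard $f_i$ as having index $N+1$, and $w_{i+1}$ as being $u_{i+1,N+1}$.
The whole graph is ordered as
\[
p_1\prec U_1\prec F_1\prec p_2\prec U_2\prec F_2\prec\cdots\prec p_N\prec U_N\prec F_N\prec p_{N+1}.
\]
It has $\Oh(N^2)$ vertices.

In a $3$-coloring we may assume that $p_1$ and $p_2$ have colors $1$ and $2$.
If $p_i$ and $p_{i+1}$ have colors $i$ and $i+1$, then $f_i,w_{i+1},p_{i+2}$ must have colors $i+2,i,i+2$.
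So every $p_i$ has color $i$.
These forced colors are proper, and the palette imposes exactly the intended lists.
Therefore the graph is $3$-colorable if and only if the grid formula is satisfiable.

\medskip\noindent\textit{The graph is \nested-free.}
Let $e$ and $e'$ be edges such that both ends of $e'$ lie strictly between the ends of $e$.
We show that $e$ and $e'$ are not anticomplete.
An edge with no palette end joins $U_i$ to $F_i$, or $F_i$ to $U_{i+1}$, for some $i$.
An edge with a palette end has no palette vertex strictly between its ends.

\emph{Case 1: $e'$ contains some $p_i$.}
Then $e$ passes over $p_i$, so it joins $F_{i-1}$ to $U_i$.
Its end in $U_i$ is adjacent to $p_i$.

\emph{Case 2: $e$ has a palette end and $e'$ does not.}
Then $e'$ passes over no palette vertex, so it joins some $u\in U_i$ to $F_i$.
The left end of $e$ precedes $u$, so it is $p_i$ or lies in $U_i$.
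In the first case it is adjacent to $u$.
In the second case the right end of $e$ is $p_{i+1}$.
But the only possible neighbor of $p_{i+1}$ in $U_i$ is $w_i$, which does not precede $u$.

\emph{Case 3: neither edge has a palette end.}
Then both edges join the same two layers.
Suppose that these are $F_i$ and $U_{i+1}$.
A vertex of index $j$ has no neighbor in $U_{i+1}$ other than $u_{i+1,j}$, and $F_i$ is ordered by index, so such edges are never nested.
Hence $e=u_{i,j}f$ and $e'=u_{i,j'}f'$, where $j<j'$ and $f'\prec f$ in $F_i$.
The index of $f$ is at most $j$, and the index of $f'$ is at least $j'-1\geq j$.
So $f'$ has index $j$, and it is therefore adjacent to $u_{i,j}$.
\end{proof}

\section{Excluding an arbitrary ordered graph}\label{sec:all}

One last obstruction is needed: three pairwise crossing edges \twist.

\begin{proposition}\label{prop:twist}
\col{$3$} is \NP-hard in \twist-free ordered graphs.
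\end{proposition}
\begin{proof}
\col{$3$} is \NP-hard in planar graphs of maximum degree at most four~\cite{GJS}.
For such a graph, Bekos, Gronemann, and Raftopoulou~\cite{BGR} find in polynomial time a vertex ordering and a partition of the edges into two classes such that no two edges in the same class cross.
In this ordering no three edges cross pairwise.
\end{proof}

\thmdichotomy*
\begin{proof}
In a \mpath-free graph, orienting every edge forward gives a transitive orientation.
So the chromatic number equals the clique number, and in case (a) it suffices to look for a clique on $q+1$ vertices.
In the other listed cases even \lcol{$q$} has the stated complexity.
See~\cite{HLS,PR} for (b), \cite[Theorem 1.1]{BDPRZ} for (c), \cite{HLS} for (d), and \cite[Theorem 1.4]{BDPRZ} for (e).

Now suppose that none of (a)--(e) applies to $H$ or its mirror image.
If $H$ contains a cycle or an induced claw, then the problem is \NP-hard already for unordered $H$-free graphs~\cite{EHK,Holyer,LG}, and we can order these arbitrarily.
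So every component of $H$ is a path.
In each case below we find in $H$ an induced copy of a graph, or of the mirror image of a graph, for which hardness holds with at most $q$ colors.
None of these graphs has a vertex adjacent to all others, so Lemma~\ref{lem:lift} then finishes the proof.

\emph{Some component has at least four vertices.}
Then $H$ contains an induced four-vertex path, and we use Proposition~\ref{prop:three}.

\emph{Some component is a monotone path on three vertices.}
As (a) fails, $H$ has another vertex.
Together with this component it induces \pathA, \pathB, or a mirror image of one of them, and we use Proposition~\ref{prop:three}.

\emph{Some component is a fork, up to mirror image.}
If another vertex lies between two vertices of the fork, then we get \forkB or \forkC, and we use Proposition~\ref{prop:three}.
Assume that this does not happen.
Then any edge of another component is aligned or nested with an edge of the fork, and we use Proposition~\ref{prop:three} or Theorem~\ref{thm:nested-hard}.
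If there is no such edge, then $q\geq4$, because (d) fails.
As (c) fails, some vertex follows the fork.
So $H$ contains \forkD, and we use Proposition~\ref{prop:four}.

\emph{Every component has at most two vertices.}
As (b) fails, $H$ has at least two edges.
If two of them are aligned or nested, then we use Proposition~\ref{prop:three} or Theorem~\ref{thm:nested-hard}.
Otherwise all edges cross pairwise.
If there are at least three, then we use Proposition~\ref{prop:twist}.
If there are exactly two, then $q\geq4$, because (e) fails.
In this case hardness is~\cite[Theorem 1.3]{BDPRZ}, which rests on Unger's theorem on circle graphs~\cite{Unger}.
\end{proof}

\thmchromatic*
\begin{proof}
A graph with fewer than three vertices is an induced subgraph of a three-vertex graph other than the triangle.
So for the algorithm we may assume that $H$ has exactly three vertices.
If $H$ has no edges, then every color class has at most two vertices, and an optimal coloring corresponds to a maximum matching in the complement.
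If $H$ has two edges, then it is \mpath, \fork, or the mirror image of \fork.
In the first case $H$-free graphs are comparability graphs.
In the other two cases the order or its reverse is a perfect elimination ordering, so they are chordal.
If $H$ has one edge, then $H$-free graphs are complements of graphs of these kinds.
All these graphs are perfect, so their chromatic number can be computed in polynomial time~\cite{GLS}.

For the triangle, hardness follows from Theorem~\ref{thm:dichotomy}.
It remains to prove hardness when $H$ has exactly four vertices.
By~\cite{KKTW}, \Col is \NP-hard for unordered $H$-free graphs unless $H$ is a four-vertex path, or a three-vertex path with an isolated vertex.
Every ordering of these two graphs is covered, up to mirror image, by Proposition~\ref{prop:three}, \ref{prop:four}, or~\ref{prop:many}.
\end{proof}

\cortwo*
\begin{proof}
In cases (a), (d) and (e) of Theorem~\ref{thm:dichotomy} we have (i).
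If the two edges of $H$ are nested, then $H$ contains \nested and is an induced subgraph of some $N_k$.
So (ii) holds by Theorems~\ref{thm:nested-alg} and~\ref{thm:nested-hard}.
In every other case $H$ or its mirror image contains one of \alig, \pathA, \pathB, \forkB, \forkC.
The standard reduction turns a 3-CNF formula with $m$ clauses into an instance of \col{$3$} with $\Oh(m)$ vertices and edges~\cite{GJS}, and Proposition~\ref{prop:three} then gives (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGR} M.~A. Bekos, M.~Gronemann, and C.~N. Raftopoulou.
Two-page book embeddings of 4-planar graphs.
\emph{Algorithmica}, 75(1):158--185, 2016.

\bibitem{BDPRZ} P.~R. Bieliński, M.~Dębski, M.~Piecyk, P.~Rzążewski, and J.~Żuchowski.
List coloring in hereditary classes of ordered graphs, revisited.
arXiv:2611.41689, 2026.

\bibitem{BPR} P.~R. Bieliński, M.~Piecyk, and P.~Rzążewski.
Maximum weight independent set in hereditary classes of ordered graphs.
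In \emph{ESA 2026}, LIPIcs 388, pages 30:1--30:15. Full version: arXiv:2604.24343.

\bibitem{BR} É.~Bonnet and P.~Rzążewski.
Optimality program in segment and string graphs.
\emph{Algorithmica}, 81(7):3047--3073, 2019.

\bibitem{EHK} T.~Emden-Weinert, S.~Hougardy, and B.~Kreuter.
Uniquely colourable graphs and the hardness of colouring graphs of large girth.
\emph{Combin. Probab. Comput.}, 7(4):375--386, 1998.

\bibitem{GJS} M.~R. Garey, D.~S. Johnson, and L.~J. Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoret. Comput. Sci.}, 1(3):237--267, 1976.

\bibitem{GL} P.~Gartland and D.~Lokshtanov.
Independent set on $P_k$-free graphs in quasi-polynomial time.
In \emph{FOCS 2020}, pages 613--624.

\bibitem{GJPS} P.~A. Golovach, M.~Johnson, D.~Paulusma, and J.~Song.
A survey on the computational complexity of coloring graphs with forbidden subgraphs.
\emph{J. Graph Theory}, 84(4):331--363, 2017.

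\bibitem{GPS} P.~A. Golovach, D.~Paulusma, and J.~Song.
Closing complexity gaps for coloring problems on $H$-free graphs.
\emph{Inform. and Comput.}, 237:204--214, 2014.

\bibitem{GLS} M.~Grötschel, L.~Lovász, and A.~Schrijver.
Polynomial algorithms for perfect graphs.
\emph{Ann. Discrete Math.}, 21:325--356, 1984.

\bibitem{HLS} S.~Hajebi, Y.~Li, and S.~Spirkl.
List-3-Coloring ordered graphs with a forbidden induced subgraph.
\emph{SIAM J. Discrete Math.}, 38(1):1158--1190, 2024.

\bibitem{HR} L.~S. Heath and A.~L. Rosenberg.
Laying out graphs using queues.
\emph{SIAM J. Comput.}, 21(5):927--958, 1992.

\bibitem{Holyer} I.~Holyer.
The NP-completeness of edge-coloring.
\emph{SIAM J. Comput.}, 10(4):718--720, 1981.

\bibitem{KKTW} D.~Král', J.~Kratochvíl, Zs.~Tuza, and G.~J. Woeginger.
Complexity of coloring graphs without forbidden induced subgraphs.
In \emph{WG 2001}, LNCS 2204, pages 254--262.

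\bibitem{LG} D.~Leven and Z.~Galil.
NP completeness of finding the chromatic index of regular graphs.
\emph{J. Algorithms}, 4(1):35--44, 1983.

\bibitem{Lichtenstein} D.~Lichtenstein.
Planar formulae and their uses.
\emph{SIAM J. Comput.}, 11(2):329--343, 1982.

\bibitem{PR} M.~Piecyk and P.~Rzążewski.
List coloring ordered graphs with forbidden induced subgraphs.
In \emph{STACS 2026}, LIPIcs 364, pages 74:1--74:17.

\bibitem{PPR} M.~Pilipczuk, M.~Pilipczuk, and P.~Rzążewski.
Quasi-polynomial-time algorithm for Independent Set in $P_t$-free graphs via shrinking the space of induced paths.
In \emph{SOSA 2021}, pages 204--209.

\bibitem{Unger} W.~Unger.
On the $k$-colouring of circle-graphs.
In \emph{STACS 1988}, LNCS 294, pages 61--72.

\end{thebibliography}
\end{document}
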